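\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\mcE{\mathcal{E}}
\def\mcG{\mathcal{G}}
\def\HK{\mathrm{HK}}

\numberwithin{equation}{section}

\begin{document}
\title{Heat kernel exponents of subgraphs of the Euclidean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 60J10, 28A80; Secondary 31E05.}
\keywords{Sub-Gaussian heat kernel estimate, walk dimension, subgraphs of $\Z^d$, effective resistance}

\begin{abstract}
We determine all pairs $(\alpha,\beta)$ of volume growth exponent and walk dimension that occur for subgraphs of $\Z^d$ with two-sided heat kernel estimates. They are the pairs with $1\le\alpha\le d$ and $2\le\beta\le\alpha+1$. If the graph distance must be comparable to the Euclidean distance, exactly two families are lost: $\beta=2$ with $\alpha$ not an integer, and $\alpha=d$ with $\beta>2$.
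\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Sub-Gaussian heat kernel estimates were first found on fractals in Euclidean space and on the graphs that approximate them. The graphical Sierpinski carpets of Barlow and Bass \cite{BB2}, which are subgraphs of $\Z^d$, are a standard example. Such an estimate involves two numbers, the volume growth exponent $\alpha$ and the walk dimension $\beta$. The carpets give countably many pairs $(\alpha,\beta)$, with no known formula for $\beta$. Further examples come from changing the pattern from one scale to the next \cite{BH,HKKZ}.

For abstract graphs, Barlow \cite{B} showed that $\alpha\geq1$ and $2\le\beta\le\alpha+1$ are the only constraints. Murugan \cite{M1} extended this from powers to general volume and escape time profiles. Both constructions glue many copies of a tree in the manner of Laakso \cite{L}, and they do not place the resulting graph in a prescribed lattice. In the Gaussian case $\beta=2$ there is a known obstacle: by a theorem of Cheeger \cite{C}, Laakso's spaces have no bi-Lipschitz embedding in any Euclidean space.

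This leaves the question of which pairs occur inside $\Z^d$, and to our knowledge it has not been answered for any $d\ge2$. We answer it in two forms. For arbitrary subgraphs with their own graph distance, the trivial bound $\alpha\le d$ is the only new constraint (Theorem \ref{thmA}). For subgraphs whose distance is comparable to the Euclidean one, as it is for the carpets, the possible pairs are
\[
\{(\alpha,2):\alpha=1,\dots,d\}\ \cup\ \{(\alpha,\beta):2<\beta\le\alpha+1,\ \alpha<d\}
\]
(Theorem \ref{thmB}). Thus Cheeger's obstruction disappears as soon as $\beta>2$, even in the smallest dimension $d>\alpha$.

Let us describe the main construction. A cell of level $n$ is a hub with many long parallel bridges, all made of cells of level $n-1$. The size of the hub governs the volume, and the number of bridges governs the resistance. Cutting and shorting determine the resistance ratio of consecutive levels only up to a factor $2$. This is enough, since the pattern at each level can be chosen to correct the error of the previous levels. The real task is to prove Poincar\'e and cutoff inequalities with constants independent of the level. We average over the faces of a cell against the equilibrium current, as in the work of Barlow and Bass \cite{BB1} and in Murugan's recent proof of Poincar\'e inequalities on generalized carpets \cite{M2}, where the current is also controlled by a comparison principle. In our cells the current of level $n$ is dominated pointwise by currents of level $n-1$, and the length of the bridges makes the resulting recursion a contraction.

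Section \ref{sec2} contains the definitions, the two theorems and the results that we quote. Sections \ref{sec3} and \ref{sec4} give the examples with $\beta>2$ and $\beta=2$. Section \ref{sec5} proves the two obstructions and completes the proofs.

\section{Subgraphs with heat kernel estimates}\label{sec2}

Fix $d\ge2$. A \emph{subgraph} is an infinite connected subgraph $G$ of the nearest neighbor lattice $\Z^d$, not necessarily induced. Its \emph{cable system} $\mcG\subset\R^d$ is the union of its edges, viewed as unit segments, with the path metric $d_G$ and the length measure. We write $B(x,r)$ for the closed balls of $d_G$, and $\#B(x,r)$ for the number of vertices in a ball. Functions on $\mcG$ are continuous and of class $W^{1,2}$ on each edge, and
\[\mcE_A(f)=\int_A|f'|^2 .\]
The notation $a\lesssim b$ means $a\le Cb$, with $C$ independent of the points, scales and functions involved, and $a\asymp b$ means $a\lesssim b\lesssim a$.

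\begin{definition}
Let $p_t(x,y)$ be the $t$-step transition probability of the simple random walk on $G$, and let $\alpha>0$, $\beta>1$. We say that $G$ satisfies $\HK(\alpha,\beta)$ if
\begin{equation}\label{V}
\#B(x,r)\asymp r^\alpha\qquad(r\ge1),
\end{equation}
and there are $c_1,\dots,c_4>0$ such that, for all vertices $x,y$ and all integers $t\ge\max\{1,d_G(x,y)\}$,
\[
\begin{aligned}
\frac{c_1}{t^{\alpha/\beta}}\exp\Big(-c_2\Big(\frac{d_G(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}}\Big)
&\le p_t(x,y)+p_{t+1}(x,y)\\
&\le\frac{c_3}{t^{\alpha/\beta}}\exp\Big(-c_4\Big(\frac{d_G(x,y)^\beta}{t}\Big)^{\frac1{\beta-1}}\Big).
\end{aligned}
\]
We call $G$ \emph{undistorted} if $d_G(x,y)\lesssim|x-y|$ for all vertices $x,y$.
\end{definition}

\begin{theorem}\label{thmA}
There is a subgraph of $\Z^d$ satisfying $\HK(\alpha,\beta)$ if and only if $1\le\alpha\le d$ and $2\le\beta\le\alpha+1$.
\end{theorem}

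\begin{theorem}\label{thmB}
There is an undistorted subgraph of $\Z^d$ satisfying $\HK(\alpha,\beta)$ if and only if either $\beta=2$ and $\alpha\in\{1,\dots,d\}$, or $2<\beta\le\alpha+1$ and $\alpha<d$.
\end{theorem}

We will verify the heat kernel estimates through the following two conditions, in which $\lambda\ge1$ and $r_0\geq1$ are constants.

\smallskip
\noindent(PI). For all $x$, all $r\ge1$ and all $f$,
\[\inf_{c\in\R}\int_{B(x,r)}(f-c)^2\lesssim r^\beta\,\mcE_{B(x,\lambda r)}(f).\]

\noindent(CS). For all $x$, $R>0$ and $r\ge r_0$, there is a function $0\le\varphi\le1$, equal to $1$ near $B(x,R)$ and to $0$ outside $B(x,R+\frac34r)$, such that for $U=B(x,R+r)\setminus B(x,R)$ and all $f$,
\[\int_Uf^2|\varphi'|^2\lesssim\int_U\varphi^2|f'|^2+r^{-\beta}\int_Uf^2 .\]

In (PI) one may equivalently sum over vertices on the left and sum the squared increments along edges on the right. The next proposition collects known results.

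\begin{proposition}\label{known}
Let $G$ be a subgraph satisfying \eqref{V}.

(a). If $\beta\geq2$ and \emph{(PI)}, \emph{(CS)} hold, then $G$ satisfies $\HK(\alpha,\beta)$. For $\beta=2$, \emph{(PI)} alone suffices.

(b). If $G$ satisfies $\HK(\alpha,\beta)$, then $\alpha\ge1$, $2\le\beta\le\alpha+1$, and \emph{(PI)} holds. Moreover, there is $K>1$ such that, for every vertex $x$ and $r\ge1$, some $f$ with $\mcE_\mcG(f)\lesssim r^{\alpha-\beta}$ equals $1$ on $B(x,r)$ and $0$ outside $B(x,Kr)$.

(c). If $G$ is a tree, then it satisfies $\HK(\alpha,\alpha+1)$.
\end{proposition}

For (a), take the scale function $\Psi(r)=\max\{r^2,r^\beta\}$. At bounded scales, both inequalities hold on every cable system of bounded degree, with $\Psi(r)$ in place of $r^\beta$. The size of the constant in the first term of (CS) is immaterial \cite{AB}. Grigor'yan, Hu and Lau \cite{GHL} proved that, under volume doubling, these two inequalities imply the elliptic Harnack inequality and two-sided capacity bounds for annuli, here of order $r^{\alpha-\beta}$ for $r\geq 1$. Harmonic functions on $\mcG$ are linear on edges, so both properties pass to $G$. Together they are equivalent to $\HK(\alpha,\beta)$ by \cite[Theorem 3.1]{GT}. The case $\beta=2$ is Delmotte's theorem \cite{De}. Part (b) is contained in \cite{B,BB3,GT}. Part (c) follows from \cite{BCK}, since resistance equals distance on a tree.

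By Eriksson-Bique's recent solution of the resistance conjecture \cite{E}, a capacity upper bound could replace (CS). We will not need this, as (CS) has a short proof for our graphs.

\section{The sub-Gaussian examples}\label{sec3}

The goal of this section is the following result.

\begin{theorem}\label{thm3}
Let $2<\beta\le\alpha+1$ and $\alpha\le d$. Then some subgraph of $\Z^d$ satisfies $\HK(\alpha,\beta)$. If $\alpha<d$, it can be chosen undistorted.
\end{theorem}

Let $L=2h+1\ge11$ be an odd integer and $\Lambda=\{-h,\dots,h\}^d$. For $z\in\R^d$, let $\hat z_i\in\R^{d-1}$ be $z$ with its $i$-th coordinate omitted.

\begin{definition}
A \emph{pattern} consists of a set $A\subset\Z^{d-1}\cap[-L/5,L/5]^{d-1}$ containing $0$, and a finite connected graph $H$, made of lattice edges and with vertices in $\Lambda$, that contains the paths
\[\{z\in\Lambda:\hat z_i=a\},\qquad 1\le i\le d,\ a\in A.\]
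These paths are the \emph{rows}. The pattern is \emph{thin} if any two lattice neighbors in $H$ are joined in $H$, and every vertex of $H$ outside $[-L/5,L/5]^d$ lies on a row.
\end{definition}

Given patterns $(A_n,H_n)_{n\ge1}$, we define sets $X_n\subset[-L^n/2,L^n/2]^d$. Each has $2d$ \emph{faces}, the finite sets
\[F_n^{\pm i}=\Big\{x:\ x_i=\pm L^n/2,\ \ \hat x_i\in\sum_{j=1}^nL^{j-1}A_j\Big\},\]
and each point of a face is the free end of a half-edge of $X_n$. Let $X_0=\bigcup_i[-e_i/2,e_i/2]$. To form $X_n$, take the copies $X_{n-1}+L^{n-1}z$, $z\in H_n$. In the copy at $z$, keep the half-edges ending in the face with index $\pm i$ if $\{z,z\pm e_i\}$ is an edge of $H_n$, or if $z_i=\pm h$ and $\hat z_i\in A_n$. Otherwise delete them. Then $X_n$ is the union of what remains.

The sets $X_n$ increase, and $\mcG=\bigcup_nX_n$ is the cable system of a subgraph $G$. For each $n$, $\mcG$ is tiled by \emph{$n$-cells}: translates of $X_n$ from which the half-edges of some faces have been deleted. Two distinct $n$-cells are either disjoint or meet in one whole face, in which case we call them \emph{glued}. An $n$-cell has $V_n=\prod_{j\le n}\#H_j$ vertices, and its length is comparable to $V_n$.

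We always extend a function on a cell to the deleted half-edges as a constant on each. This does not change its energy, so the inequalities proved below on $X_n$ apply to all $n$-cells.

\begin{lemma}\label{geom}
(a). An $n$-cell has diameter at most $DL^n$, where $D=D(L,d)$. If $V_n\asymp L^{\alpha n}$, then \eqref{V} holds.

(b). If all the patterns are thin, then $G$ is undistorted.
\end{lemma}
\begin{proof}
(a). Since $0\in A_j$ for all $j$, the centers of two glued $n$-cells are joined in $\mcG$ by a straight segment. So the largest distance $\delta_n$ from a point of an $n$-cell to its center satisfies $\delta_n\le\delta_{n-1}+L^d L^{n-1}$, which gives the diameter bound. A ball of radius $DL^n$ therefore contains an $n$-cell, while a ball of radius $L^n$ meets at most $4^d$ of them. This gives \eqref{V}.

(b). First, two $n$-cells whose centers differ by $L^ne_i$ are glued. If they lie in the same $(n+1)$-cell, this is the first condition of thinness. Otherwise, by the second condition, they are facing ends of rows in two $(n+1)$-cells whose centers differ by $L^{n+1}e_i$, and they are glued provided these are. Any two cells lie in a common cell of higher level, so the assertion follows by downward induction.

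Now let $x\ne y$ be vertices, and let $k$ be the least level at which their cells are equal or glued. Then $d_G(x,y)\le2DL^k$, and it suffices to show $|x-y|\ge L^{k-2}$ when $k\ge2$. Let $L^{k-1}\xi$ and $L^{k-1}\eta$ be the centers of their $(k-1)$-cells. By the first paragraph, $|\xi-\eta|_1\ge2$. If $|\xi_i-\eta_i|\ge2$ for some $i$, then $|x-y|\ge L^{k-1}$. Otherwise $\xi$ and $\eta$ differ in two coordinates. A vertex of a thin pattern has at most one coordinate of modulus greater than $L/5$. So for one of these two coordinates, say $i$,
\[|x_i-L^{k-1}\xi_i|\le\Big(\frac L5+\frac12\Big)L^{k-2},\qquad |y_i-L^{k-1}\xi_i|\ge\frac{L^{k-1}}2,\]
and again $|x-y|\ge L^{k-2}$.
\end{proof}

We now introduce the patterns used for $\beta<\alpha+1$. For integers $M,N$ with $0\le2M<N\le L/5$, put
\[A=(2\Z\cap[-2M,2M])^{d-1},\qquad m=\#A,\qquad \ell=h-N\ge L/4 .\]
Call $\{-N,\dots,N\}^d$ the \emph{hub}. Outside the hub, each row consists of two \emph{bridges} of $\ell$ vertices. Let $H(M,N)$ be the graph induced by $\Z^d$ on the hub and the rows. It is a thin pattern.

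Let $\overline H(M,N)$ be obtained from $H(M,N)$ by adding all the other points of $\Lambda$, and all lattice edges between points of $\Lambda$ that are not on bridges. This graph is also connected. Indeed, if a point has two coordinates of modulus greater than $N$, we can reduce the modulus of one of them to $N$ without meeting a bridge, since $N>2M$. A point off the bridges with only one such coordinate can move straight to the hub.

Both patterns are invariant under the symmetries of the cube. In both, a vertex of a bridge has no edges other than those of its row. \emph{In the next three lemmas, every pattern is of one of these two types}, with parameters $M_n,N_n,m_n,\ell_n$.

Let $u_n$ minimize the energy on $X_n$ subject to $u_n=0$ on $F_n^{-1}$ and $u_n=1$ on $F_n^{+1}$, and put $R_n=1/\mcE_{X_n}(u_n)$. Since $0\le u_n\le1$, we have $\partial_1u_n\ge0$ at the points of these two faces. Give each such point $p$ the mass $R_n\partial_1u_n(p)$, and call the resulting measures $\pi^{-1}$ and $\pi^{+1}$. Integration by parts gives
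\begin{equation}\label{parts}
R_n\int_{X_n}u_n'f'=\pi^{+1}(f)-\pi^{-1}(f).
\end{equation}
The choices $f=1$ and $f=u_n$ show that both are probability measures. The minimizer is unique, so the symmetries of the cube carry them consistently to a probability measure $\pi^F$ on each face $F$. Translating, we get a measure on each face of each cell. By reflection symmetry, two glued cells define the same measure on their common face.

\begin{lemma}\label{faces}
For any faces $F,F'$ of $X_n$,
\[\big(\pi^F(f)-\pi^{F'}(f)\big)^2\le2R_n\mcE_{X_n}(f).\]
For opposite faces, the factor $2$ can be omitted.
\end{lemma}
\begin{proof}
For opposite faces, apply the Cauchy--Schwarz inequality to \eqref{parts}. For adjacent faces we use a diagonal reflection, as in \cite{BB1}. By symmetry we may take $F=F_n^{-1}$ and $F'=F_n^{-2}$. Let $\sigma$ exchange $x_1$ and $x_2$, and put $g=(f-f\circ\sigma)1_{\{x_1<x_2\}}$. Then $g$ is continuous, $\mcE_{X_n}(g)\le2\mcE_{X_n}(f)$, $g=0$ on $F_n^{+1}$, and $\pi^F(g)=\pi^F(f)-\pi^{F'}(f)$. Apply the first case to $g$.
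\end{proof}

For $n\geq1$, a \emph{bridge} $J$ of an $n$-cell is the union of the $\ell_n$ cells of level $n-1$ along a bridge of $H_n$. It has an outer face, contained in a face of the $n$-cell, and an inner face, at the hub. It meets the rest of $\mcG$ only in these two faces. Define $\psi_J=(j-1+u)/\ell_n$ on the $j$-th cell of $J$ counted from the outside, where $u$ is the copy of $u_{n-1}$ that increases towards the hub. The values and derivatives match on the common faces. Hence $\psi_J$ is harmonic on $J$ away from its two end faces, where it equals $0$ and $1$, and
\[\mcE_J(\psi_J)=(\ell_nR_{n-1})^{-1}.\]

\begin{lemma}\label{res}
Let $n\ge1$. Then
\begin{equation}\label{ratio}
\frac{L}{2m_n}\le\frac{R_n}{R_{n-1}}\le\frac L{m_n}.
\end{equation}
Moreover, let $F$ be a face of $X_n$, and let $F_J$ be the outer faces of the $m_n$ bridges $J$ that end in $F$. Then, as measures,
\begin{equation}\label{dom}
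\pi^F\le\frac{R_n}{\ell_nR_{n-1}}\sum_J\pi^{F_J}.
\end{equation}
\end{lemma}
\begin{proof}
Take the function equal to $\psi_J/2$ on the bridges ending in $F_n^{-1}$, to $1-\psi_J/2$ on those ending in $F_n^{+1}$, and to $1/2$ elsewhere. Its energy is $m_n/(2\ell_nR_{n-1})$. As $\ell_n\ge L/4$, this gives the lower bound in \eqref{ratio}.

Along each row in direction $1$, the face averages of $u_n$ pass from $0$ to $1$ through $L$ cells. By Lemma \ref{faces} and the Cauchy--Schwarz inequality, the energy of $u_n$ on the row is at least $1/(LR_{n-1})$. There are $m_n$ such rows, and they are disjoint. This gives the upper bound.

For \eqref{dom} we may take $F=F_n^{-1}$. On a bridge $J$ ending in $F$, the harmonic function $\psi_J-u_n$ vanishes on the outer face and is nonnegative on the inner face. By the maximum principle it is nonnegative on $J$. So at each $p\in F_J$,
\[\frac{\pi^F(\{p\})}{R_n}=\partial_1u_n(p)\le\partial_1\psi_J(p)=\frac{\pi^{F_J}(\{p\})}{\ell_nR_{n-1}}.\qedhere\]
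\end{proof}

\begin{lemma}\label{trace}
For every $n\geq0$ and every face $F$ of $X_n$,
\begin{equation}\label{tr}
\int\big(f-\pi^F(f)\big)^2d\pi^F\le2L^{2d}R_n\mcE_{X_n}(f).
\end{equation}
If $V_nR_n\asymp L^{\beta n}$ with $\beta>0$, then also
\begin{equation}\label{cellPI}
\int_{X_n}\big(f-\pi^F(f)\big)^2\lesssim L^{\beta n}\mcE_{X_n}(f).
\end{equation}
\end{lemma}
\begin{proof}
Write $S=2L^{2d}$ and $E=\mcE_{X_n}(f)$. We prove \eqref{tr} by induction. For $n=0$ a face is a single point and the left side vanishes.

Let $n\ge1$, and let $c$ be the average of $f$ on any face of any $(n-1)$-cell in $X_n$. Two such cells are joined by a chain of at most $L^d$ distinct glued cells. By Lemma \ref{faces}, every other average $c'$ of this kind satisfies $(c-c')^2\le2L^dR_{n-1}E$. Using \eqref{dom}, and the induction hypothesis on the outermost cell of each bridge, we get
\begin{equation}\label{step}
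\begin{aligned}
\int(f-c)^2d\pi^F
&\le\frac{R_n}{\ell_nR_{n-1}}\sum_J\Big(\int\big(f-\pi^{F_J}(f)\big)^2d\pi^{F_J}+\big(\pi^{F_J}(f)-c\big)^2\Big)\\
&\le\frac{S+2m_nL^d}{\ell_n}\,R_nE\ \le\ SR_nE,
\end{aligned}
\end{equation}
because $m_n\le L^d$ and $\ell_n\ge2$. This implies \eqref{tr}.

By Jensen's inequality, \eqref{step} also gives $(\pi^F(f)-c)^2\le SR_nE$ for every such $c$. Let $P_n$ be the best constant in $\int_{X_n}(f-\pi^F(f))^2\le P_nE$. On each $(n-1)$-cell, compare $f$ first with one of its face averages there, and then that average with $\pi^F(f)$. Minkowski's inequality gives
\[P_n^{1/2}\le P_{n-1}^{1/2}+C(V_nR_n)^{1/2}.\]
Since $P_0<\infty$, summing the geometric series proves \eqref{cellPI}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
We will repeatedly use one elementary fact. Suppose that a real sequence has bounded increments, and that each increment is nonnegative after a negative term and nonpositive after a positive term. Then the sequence is bounded.

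Assume first that $\beta<\alpha+1$.

\medskip
\noindent\textit{Claim 1. For large $L$, patterns of the above two types can be chosen so that $V_n\asymp L^{\alpha n}$ and $R_n\asymp L^{(\beta-\alpha)n}$. If $\alpha<d$, they can be chosen thin.}

\smallskip
\textit{Proof of Claim 1.} Put $\gamma=\alpha+1-\beta$. Then $0<\gamma<d-1$ and $\gamma+1<\alpha$. Let
\[M_*=\lceil L^{\gamma/(d-1)}\rceil,\qquad N_*=2M_*+1 .\]
For large $L$ we have $N_*\le L/5$ and $L^\gamma\ge2$. Having chosen the first $n-1$ patterns, set
\[M_n=\begin{cases}0,&\text{if }R_{n-1}\le L^{(\beta-\alpha)(n-1)},\\ M_*,&\text{otherwise.}\end{cases}\]
In the first case $m_n=1$, and \eqref{ratio} gives $R_n/R_{n-1}\ge L/2\ge L^{\beta-\alpha}$. In the second case $m_n\ge L^\gamma$, and $R_n/R_{n-1}\le L^{\beta-\alpha}$. By \eqref{ratio} the increments of $\log R_n$ are bounded. So $\log(R_nL^{-(\beta-\alpha)n})$ is bounded, for any choice of $N_n\in[N_*,L/5]$ and of the types.

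If $\alpha=d$, take $H_n=\overline H(M_n,N_*)$, so that $V_n=L^{dn}$. If $\alpha<d$, take $H_n=H(M_n,N_n)$, where
\[N_n=\begin{cases}\lfloor L/5\rfloor,&\text{if }V_{n-1}\le L^{\alpha(n-1)},\\ N_*,&\text{otherwise.}\end{cases}\]
For large $L$, the first choice gives $\#H_n\ge(L/5)^d\ge L^\alpha$. Since $\gamma d/(d-1)<\gamma+1<\alpha$, the second gives
\[\#H_n\le(2N_*+1)^d+d\,m_nL\le C(d)L^{\gamma+1}\le L^\alpha .\]
So $\log(V_nL^{-\alpha n})$ is bounded as well.

\medskip
Fix these patterns. By Lemma \ref{geom}, $G$ satisfies \eqref{V}, and it is undistorted if $\alpha<d$.

\medskip
\noindent\textit{Claim 2. \emph{(PI)} holds.}

\smallskip
\textit{Proof of Claim 2.} Choose $n\geq0$ with $L^{n-1}<r\le L^n$. At most $4^d$ cells of level $n$ meet $B(x,r)$. They lie in $B(x,\lambda r)$ with $\lambda=1+DL$, and their union is connected. By Lemma \ref{faces}, any two of their face averages differ by at most $C(R_n\mcE_{B(x,\lambda r)}(f))^{1/2}$. Let $c$ be one of these averages and apply \eqref{cellPI} on each cell. We obtain
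\[\int_{B(x,r)}(f-c)^2\lesssim(L^{\beta n}+V_nR_n)\,\mcE_{B(x,\lambda r)}(f)\lesssim r^\beta\mcE_{B(x,\lambda r)}(f).\]

\medskip
\noindent\textit{Claim 3. \emph{(CS)} holds.}

\smallskip
\textit{Proof of Claim 3.} Let $r\ge r_0=8DL$, and choose $n\ge1$ with $8DL^n\le r<8DL^{n+1}$. Let $\mathcal A$ be the family of $n$-cells that meet $B(x,R+r/2)$, and set $\varphi=1$ on them. Whenever an $n$-cell $X\notin\mathcal A$ is glued along a face $F$ to a cell of $\mathcal A$, set $\varphi=1-\psi_J$ on the bridges $J$ of $X$ that end in $F$. Set $\varphi=0$ elsewhere. Then $\varphi$ is continuous. The bridges used are disjoint and lie in $B(x,R+\frac34r)\setminus B(x,R+\frac12r)\subset U$.

Let $J$ be one of them, and let $Y$ be its outermost $(n-1)$-cell. As $\varphi$ is harmonic on $J$ and vanishes on the inner face, integration by parts gives
\[\int_J\varphi'\,(f^2\varphi)'=\frac{\pi^{F_J}(f^2)}{\ell_nR_{n-1}}.\]
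Expanding the left side and using $2|f\varphi'\varphi f'|\le\frac12f^2|\varphi'|^2+2\varphi^2|f'|^2$, we find
\[\int_Jf^2|\varphi'|^2\le4\int_J\varphi^2|f'|^2+\frac{2\pi^{F_J}(f^2)}{\ell_nR_{n-1}}.\]
By \eqref{tr} and then \eqref{cellPI}, both applied on $Y$,
\[\pi^{F_J}(f^2)\lesssim R_{n-1}\mcE_Y(f)+\pi^{F_J}(f)^2\lesssim R_{n-1}\mcE_Y(f)+\frac1{V_{n-1}}\int_Yf^2.\]
Now $\varphi\ge1/2$ on $Y$, and $V_{n-1}R_{n-1}\asymp r^\beta$. Therefore
\[\int_Jf^2|\varphi'|^2\lesssim\int_J\varphi^2|f'|^2+r^{-\beta}\int_Jf^2 .\]
Summing over $J$ proves the claim.

\medskip
Proposition \ref{known}(a) now gives $\HK(\alpha,\beta)$.

It remains to treat $\beta=\alpha+1$, where $1<\alpha\le d$. Take $A_n=\{0\}$, so that the rows form the cross of coordinate axes and each face is a single point. If every $H_n$ is a tree, then so is $G$. By Lemma \ref{geom} and Proposition \ref{known}(c), we only need trees $H_n$ with $V_n\asymp L^{\alpha n}$, thin if $\alpha<d$.

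For $\alpha=d$, use a spanning tree of $\Lambda$ containing the cross. For $\alpha<d$, use two thin trees. The first is the cross itself, which has at most $dL$ vertices. For the second, take a spanning tree of $\Z^d\cap[-L/10,L/10]^d$ containing the axes, dilate it by $2$, insert the midpoints of its edges, and add the cross. An inserted midpoint has exactly one odd coordinate, so its only lattice neighbors in this graph are the two ends of its edge. Hence this tree is thin, and it has at least $(L/10)^d$ vertices. For large $L$ we have $dL\le L^\alpha\le(L/10)^d$. Use the second tree when $V_{n-1}\le L^{\alpha(n-1)}$, and the first otherwise.
\end{proof}

\section{The Gaussian examples}\label{sec4}

The examples of this section are necessarily distorted. They are discrete relatives of Laakso's spaces \cite{L} and of the thin Loewner carpets of Cheeger and Eriksson-Bique \cite{CE}: parallel lines are joined at sparse, staggered places.

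\begin{theorem}\label{thm4}
For every non-integer $\alpha\in(1,d)$, some subgraph of $\Z^d$ satisfies $\HK(\alpha,2)$.
\end{theorem}

Let $\theta\in(0,1)$. Choose an integer $q$ so large that
\[b=2^q\quad\text{and}\quad w_k=2^{\lceil kq/\theta\rceil}\quad\text{satisfy}\quad W_k:=w_{k+1}/w_k\ge64b\quad(k\ge0).\]
The $W_k$ are bounded even integers, and $b^k\asymp w_k^\theta$.

Let $\Gamma$ be the following graph on $\Z\times\Z_{\ge0}$. All horizontal edges are present. For $y\ge1$, the \emph{gap} between the heights $y-1$ and $y$ has \emph{level} $k$ if $b^k\mid y$ and $b^{k+1}\nmid y$. In a gap of level $k$, we keep the vertical edge at $x$ exactly when $x$ is an odd multiple of $w_k$.

A \emph{$k$-strip} is a set $\{ib^k\le y<(i+1)b^k\}$. A \emph{$k$-block} is the part of $\Gamma$ in a $k$-strip with $jw_k\le x\le(j+1)w_k$. In this section, functions are defined on vertices and $\mcE$ is the sum of squared increments along edges.

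\begin{lemma}\label{block}
A $k$-block $Q$ has diameter $\lesssim w_k$, and for $p,p'\in Q$,
\[\big(f(p)-f(p')\big)^2\lesssim w_kb^{-k}\mcE_Q(f).\]
\end{lemma}
\begin{proof}
Let $\delta_k$ be the largest intrinsic diameter of a $k$-block. Let $\rho_k$ be the best constant in $|f(p)-f(p')|\le\rho_k\mcE_Q(f)^{1/2}$, over all $k$-blocks. A $0$-block is an edge, so $\delta_0=\rho_0=1$.

Let $Q$ be a $(k+1)$-block and $E=\mcE_Q(f)$. It meets $b$ strips of level $k$. These are separated by gaps of level $k$, which are open at the same $W_k/2$ values of $x$ in $Q$. To join two points, move horizontally to one such value, pass through at most $b$ blocks of level $k$ stacked there, and move horizontally again. Thus $\delta_{k+1}\le2w_{k+1}+b(\delta_k+1)$, and so $\delta_k\lesssim w_k$.

For one of these strips $\Sigma$, let $f_\Sigma(x)$ be the mean of $f$ over its column at $x$. Let $a_\Sigma$ be the mean of $f_\Sigma(x)$ over the $W_k/2$ open values. The Cauchy--Schwarz inequality along the horizontal lines gives $|f_\Sigma(x)-f_\Sigma(x')|^2\le w_{k+1}b^{-k}E$. Hence, for $p\in Q\cap\Sigma$,
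\[|f(p)-a_\Sigma|\le\big(\rho_k+(w_{k+1}b^{-k})^{1/2}\big)E^{1/2}.\]
For neighboring strips $\Sigma,\Sigma'$ and an open value $x$, let $T$ consist of their two $k$-blocks over $[x,x+w_k]$ and the vertical edge between them. Then
\[|f_\Sigma(x)-f_{\Sigma'}(x)|\le(2\rho_k+1)\mcE_T(f)^{1/2}.\]
There are fewer than $bW_k/2$ sets $T$, and each edge lies in at most two. Summing over the pairs of neighboring strips,
\[\sum|a_\Sigma-a_{\Sigma'}|\le\frac2{W_k}(2\rho_k+1)(bW_kE)^{1/2}\le(2\rho_k+1)E^{1/2}.\]
Consequently $\rho_{k+1}\le4\rho_k+1+2(w_{k+1}b^{-k})^{1/2}$. The numbers $t_k=(w_kb^{-k})^{1/2}$ satisfy $t_0=1$ and $t_{k+1}\ge8t_k$. So
\[\frac{\rho_{k+1}}{t_{k+1}}\le\frac{\rho_k}{2t_k}+1+2\sqrt b,\]
and $\rho_k\lesssim t_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm4}]
Write $\alpha=1+\theta+j$, with $0<\theta<1$ and an integer $0\le j\le d-2$. Let $r\ge1$, and choose $k\ge2$ with $w_{k-2}\le r<w_{k-1}$.

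Between two distinct gaps of level at least $k$ lies a gap of level $k-1$. A path in $\Gamma$ crosses the former at multiples of $w_k$, and the latter at an odd multiple of $w_{k-1}$. So a path crossing all three has length at least $w_{k-1}$. It follows that a ball $B(p,r)$ of $\Gamma$ meets at most three $k$-strips, and at most nine $k$-blocks. Hence $\#B(p,r)\lesssim w_kb^k\asymp r^{1+\theta}$. The reverse bound follows from the diameter estimate in Lemma \ref{block}.

The blocks meeting $B(p,r)$ lie in a ball $B(p,\lambda r)$, and they are linked by common vertices or by edges of $B(p,r)$. By Lemma \ref{block}, the squared oscillation of $f$ on $B(p,r)$ is $\lesssim w_kb^{-k}\mcE_{B(p,\lambda r)}(f)$. Multiplying by $\#B(p,r)$ gives (PI) on $\Gamma$ with $\beta=2$.

Finally, let $G=\Gamma\times\Z^j\subset\Z^d$. A product of two balls of radius $r$ lies between the balls of radii $r$ and $2r$ in $G$, so \eqref{V} holds. The variance on a product is at most the sum of the mean variances in the two variables, so (PI) holds too. Proposition \ref{known}(a) finishes the proof.
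\end{proof}

\section{The two obstructions}\label{sec5}

We now show that the two exceptional families cannot be realized without distortion.

\begin{lemma}\label{obs1}
If an undistorted subgraph $G$ of $\Z^d$ satisfies $\HK(d,\beta)$, then $\beta=2$.
\end{lemma}
\begin{proof}
Fix a large integer $n$. There are an integer $s\ge1$ and a lattice cube with $(ns)^d$ points such that each of its $n^d$ subcubes with $s^d$ points contains a vertex of $G$. Otherwise, by induction on $j$, every lattice cube with $n^{jd}$ points would contain at most $(n^d-1)^j$ vertices, contrary to \eqref{V}. Index the subcubes by $z\in\{1,\dots,n\}^d$ and pick a vertex $x_z$ in each. The constants below do not depend on $n$ or $s$.

For a function $f$, let $a_z$ be its mean on $B(x_z,s)$. If $z,z'$ are neighbors, then $d_G(x_z,x_{z'})\lesssim s$, because $G$ is undistorted. So (PI) and \eqref{V} give $(a_z-a_{z'})^2\lesssim s^{\beta-d}\mcE_{B(x_z,Cs)}(f)$. These balls have bounded overlap, whence
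\begin{equation}\label{coarse}
\sum_{z\sim z'}(a_z-a_{z'})^2\lesssim s^{\beta-d}\mcE_\mcG(f).
\end{equation}

Let $o$ be a central index. Take $f$ from Proposition \ref{known}(b), with center $x_o$ and $r=ns/(10K)$. For a small constant $c$ and large $n$, we have $a_z=1$ if $|z-o|\le cn$, and $a_z=0$ if $z_1=1$. So $\gtrsim n^{d-1}$ disjoint lines of indices each contribute at least $1/n$ to the left side of \eqref{coarse}. Therefore
\[n^{d-2}\lesssim s^{\beta-d}(ns)^{d-\beta}=n^{d-\beta}.\]
Letting $n\to\infty$ gives $\beta\le2$, and hence $\beta=2$.
\end{proof}

The second obstruction is a direct consequence of two results of Cheeger. First, uniform doubling and a uniform $(1,2)$-Poincar\'e inequality pass to pointed measured Gromov--Hausdorff limits of complete length spaces (\cite[Section 9]{C}; see also \cite{K}). Second, if a complete doubling space with such an inequality has a bi-Lipschitz embedding in a Euclidean space, then at almost every point its tangent cones are bi-Lipschitz equivalent to some $\R^k$ (\cite[Section 14]{C}; see also \cite{Da}).

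\begin{lemma}\label{obs2}
If an undistorted subgraph $G$ of $\Z^d$ satisfies $\HK(\alpha,2)$, then $\alpha$ is an integer.
\end{lemma}
\begin{proof}
The length space $\mcG$ is doubling and satisfies the Poincar\'e inequality with scale function $r^2$ at all scales. Its inclusion in $\R^d$ is bi-Lipschitz. Multiply its metric by $j^{-1}$ and its measure by $j^{-\alpha}$, and let $j\to\infty$. A subsequence converges to a complete space $Z$ with a $(1,2)$-Poincar\'e inequality, in which balls of every radius $r>0$ have measure $\asymp r^\alpha$. Along a further subsequence, the rescaled inclusions converge to a bi-Lipschitz embedding of $Z$ in $\R^d$. So some tangent cone of $Z$ is bi-Lipschitz equivalent to some $\R^k$. This cone is again Ahlfors $\alpha$-regular, and comparing Hausdorff dimensions gives $\alpha=k$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thmA} and \ref{thmB}]
A ball in a subgraph lies in the ball of $\Z^d$ with the same center and radius, so \eqref{V} forces $\alpha\le d$. The other conditions in Theorem \ref{thmA} are necessary by Proposition \ref{known}(b). The additional conditions in Theorem \ref{thmB} are necessary by Lemmas \ref{obs1} and \ref{obs2}.

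Conversely, Theorem \ref{thm3} provides all the required examples with $\beta>2$. For $\beta=2$, use the undistorted subgraph $\Z^\alpha$ if $\alpha$ is an integer, and Theorem \ref{thm4} if it is not.
\end{proof}

We end by noting two consequences.

\begin{remark}
The spectral dimension of a graph satisfying $\HK(\alpha,\beta)$ is $2\alpha/\beta$. By Theorem \ref{thmB}, every value in $[1,d]$ occurs for an undistorted subgraph of $\Z^d$. In particular, the choice $\alpha=\beta\in(2,3)$ gives subdiffusive examples in $\Z^3$ with spectral dimension exactly $2$, the borderline between recurrence and transience.
\end{remark}

\begin{remark}
For $\alpha=d$, the graphs of Section \ref{sec3} contain every vertex of $\Z^d$. Instead of placing each $X_{n-1}$ at the center of $X_n$, place it at an independent, uniformly chosen site of $\Lambda$. The cells then exhaust $\Z^d$ almost surely, and the proofs apply without change. The resulting random subgraph is a factor of the $L$-adic odometer, so it is translation invariant and ergodic. Thus, for every $\beta\in(2,d+1]$, there is an ergodic bond percolation on $\Z^d$ that is almost surely connected and satisfies $\HK(d,\beta)$ with deterministic constants.
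\end{remark}

\end{document}
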